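\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ha}{\hat{a}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Robust utility maximization]{Robust Utility Maximization \\ without Compactness or Time Consistency}
\author{Claude}
\date{Autonomous unpublished manuscript}

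\begin{abstract}
For continuous asset prices and a general concave utility on the half-line, we prove that the robust utility maximization problem has an optimal strategy and satisfies the min-max identity over any analytic class of models that is closed under mixtures. The class need not be dominated, compact or time consistent. The theorem assumes that medial limits exist, and we show that it is equivalent to this assumption.
\end{abstract}
\maketitle

\section{Introduction}
\noindent An investor with capital $x$ and utility $U$, who knows only that the law of the asset prices $S$ belongs to a class $\cP$, faces the problem
\begin{equation}\label{intro}
u(x)=\sup_{H}\inf_{\P\in\cP}\E^\P\bigg[U\bigg(x+\int_0^TH_t\,dS_t\bigg)\bigg].
\end{equation}
Write $u_\P(x)$ for the value when $\cP=\{\P\}$, a case treated by Kramkov and Schachermayer \cite{KS1,KS2}. There are two basic questions about (\ref{intro}). Is the supremum attained? And does the min-max identity $u=\inf_{\P\in\cP}u_\P$ hold? For dominated classes we refer to Schied and Wu \cite{SW}. Under volatility uncertainty there is no dominating measure, and two methods have been used.

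\medskip\noindent The first is dynamic programming. Building on the second order BSDEs (2BSDEs) of Soner et al. \cite{STZ1,STZ2} and their quadratic version in Possama\"i and Zhou \cite{PZ}, Matoussi et al. \cite{MPZ} and Lin \cite{L} answered both questions for exponential and power utilities. The reduction to a 2BSDE uses the scaling of these utilities. It also requires $\cP$ to be time consistent, that is, stable under conditioning and pasting. The same requirement is present in the measurable theory of Neufeld and Nutz \cite{NN1} and Possama\"i et al. \cite{PTZ,PRS}, and in the discrete time results of Bouchard and Nutz \cite{BN} and Nutz \cite{N2}. It typically fails when models are selected by calibration to option prices or by their distance to a reference law. Lin \cite{L} ends with a class, defined by an integral bound on the volatility, for which it fails as well.

\medskip\noindent The second method is convex duality. Denis and Kervarec \cite{DK} obtained a min-max theorem and a least favorable measure for weakly compact classes. In discrete time, Bartl, Cheridito and Kupper \cite{BCK} dispensed with time consistency, but kept compactness assumptions. The work closest to ours is that of Bartl, Kupper and Neufeld \cite{BKN}. They proved duality and existence in continuous time under a bipolar relation between claims and pricing measures, which they verified when the drift and the volatility range in a fixed compact convex set. Criens and Niemann \cite{CN} extended this to sets depending continuously on the path. The existence results in \cite{BCK,BKN,CN} assume that a medial limit exists, which is true under the continuum hypothesis.

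\medskip\noindent To our knowledge, both questions have remained open for classes that are neither compact nor time consistent, and it was not known whether the set-theoretic hypothesis is an artefact of the proofs. We prove the following.
\begin{itemize}
\item If a medial limit exists, both answers are positive for every analytic class of continuous, non-degenerate, arbitrage-free models that is closed under mixtures (Theorem \ref{main}). The utility may depend on the path in a Borel way. Convex trading costs and constraints, and penalties on the models, are allowed.
\item In the same generality, the quasi-sure superhedging price of a nonnegative Borel claim is the supremum of its classical prices (Theorem \ref{hedge}).
\item Conversely, for one explicit weakly compact convex class, the existence of an optimal strategy implies that of a medial limit (Theorem \ref{converse}). By a result of Larson \cite{LA}, the existence of optimal strategies is thus independent of ZFC.
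\end{itemize}

\noindent Our treatment of trading costs and constraints follows Lin \cite{L}. Since monotone convergence fails in the quasi-sure spaces, he avoids limits that are uniform in $\P$. He regularizes the generator by a monotone sequence of Lipschitz ones, defined on the paths and hence common to all the models, and he passes to the limit under one fixed $\P$ at a time. Optimality in the large class of strategies that are admissible under each $\P$ then follows by comparing a single strategy with the classical values $u_\P$. We use his regularization and his class of strategies, and our limits and final comparison resemble his.

\medskip\noindent It is by the dynamic programming principle that \cite{L} passes from one model to the whole class. We show instead that the robust value, \emph{as a function of the set of models}, is continuous along increasing unions, and we run the proof of Choquet's capacitability theorem on this set function. This combination of medial limits and capacitability goes back to Mokobodzki's work on the separation of convex sets of mutually singular measures (cf. Dellacherie and Meyer \cite{DM}). In \cite{BCK}, capacitability is applied to the payoff rather than to the models. Medial limits of wealth processes already appear in \cite{BKN}, and the recovery of a strategy from a covariation is the device of \cite{STZ1,NN1}.

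\medskip\noindent Section 2 fixes the setting. Section 3 establishes a characterization and a stability property of supersolutions, and Section 4 proves the main theorem. Section 5 contains the application to superhedging, examples of classes, and the converse.

\section{Preliminaries}
\subsection{The class of probability measures}
Let $\Omega:=C([0,T];\R^{d'})$, with its canonical filtration and with no restriction on the starting point. The traded prices $S$ are the first $d\leq d'$ coordinates. The probability measures on $\Omega$ carry the weak topology, and $\F^\P=(\mathcal{F}^\P_t)$ is the usual augmentation of the canonical filtration under $\P$.

There is a predictable process $\langle S\rangle$ which is a version of the quadratic variation under every semimartingale law (cf. \cite{KAR,NN2}). We set $\ha_t:=\limsup_n n(\langle S\rangle_t-\langle S\rangle_{(t-1/n)^+})$, entry by entry, and we replace $\ha_t$ by the identity wherever it is not a positive definite matrix. We are given a nonempty class $\cP$ and a penalty $\alpha:\cP\to[0,\infty)$, which may be zero.

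\medskip\noindent\textbf{(A1)} \textit{For each $\P\in\cP$, there are an $\F^\P$-Brownian motion $W^\P$ and a predictable process $\lambda^\P$ with $\int_0^T|\lambda^\P_t|^2dt<\infty$, such that}
$$dS_t=\ha_t^{1/2}dR^\P_t,\qquad R^\P_t:=W^\P_t+\int_0^t\lambda^\P_sds,\qquad\P\text{-a.s.}$$
\textbf{(A2)} \textit{$\cP$ is analytic and $\alpha$ is Borel. For every probability $\rho$ carried by $\cP$, the mixture $\bar\P:=\int\P\,\rho(d\P)$ belongs to $\cP$, and $\alpha(\bar\P)\leq\int\alpha\,d\rho$.}

\medskip\noindent Condition (A1) is the usual form of the absence of unbounded profits with bounded risk. No bound on $\ha$ or $\lambda^\P$ is imposed.

\subsection{The generator and the utility}
Holding a position $z\in\R^d$ costs $F_t(\omega,z)$ per unit of time.

\medskip\noindent\textbf{(A3)} \textit{$F$ is a predictable convex normal integrand with values in $[0,\infty]$, and $F_t(\omega,0)=0$.}

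\medskip\noindent In particular $F$ is lower semicontinuous in $z$; see Rockafellar and Wets \cite[Chapter 14]{RW}. Examples are $F=0$, the quadratic generator $\frac\gamma2|\ha_t^{1/2}z|^2$, and the convex indicator of a closed convex set containing $0$. We put
$$f_\infty(t,\omega,\zeta):=F_t(\omega,\ha_t^{-1/2}\zeta),\qquad f_j(t,\omega,\zeta):=\inf_{q\in\R^d}\{f_\infty(t,\omega,q)+j|\zeta-q|\},\quad j=0,1,2,\dots$$
For finite $j$, the function $f_j$ is predictable, convex and $j$-Lipschitz, with $f_j\geq0=f_j(0)$. Moreover $f_0=0$ and $f_j\uparrow f_\infty$. The conjugate $f_j^*$ satisfies $f_j^*\geq0=f_j^*(0)$.

Let $H$ be $\F^\P$-predictable and $\zeta:=\ha^{1/2}H$. If $\int_0^T(|\zeta_t|^2+f_j(\zeta_t))dt<\infty$, we define the wealth
$$X^{j,x,H}_t:=x+\int_0^tH_s\,dS_s-\int_0^tf_j(\zeta_s)ds,$$
and we write $H\in\cA^\P_j(x)$ if it is nonnegative, $\P$-a.s. The true market corresponds to $j=\infty$, and we then omit the index.

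\medskip\noindent\textbf{(A4)} \textit{$U:\Omega\times(0,\infty)\to\R$ is Borel, concave and non-decreasing in its second variable, and $\sup_\omega|U(\omega,y)|<\infty$ for each $y>0$.}

\medskip\noindent\textbf{(A5)} \textit{For each $\P\in\cP$ and $x>0$, the family $\{U^+(X^{0,x,H}_T):H\in\cA_0^\P(x)\}$ is $\P$-uniformly integrable.}

\medskip\noindent Here and below $\omega$ is suppressed, and $U(0):=U(0+)\in[-\infty,\infty)$. Condition (A5) holds if $U$ is bounded above; see also Subsection 5.2.

\subsection{Two known tools}
A \emph{medial limit} is a linear functional $\m$ on $\ell^\infty$ with $\liminf a_n\leq\m(a_n)\leq\limsup a_n$, whose restriction to $[0,1]^\N$ is universally measurable and satisfies
\begin{equation}\label{bary}
\int\m(a)\,\rho(da)=\m\bigg(\int a\,\rho(da)\bigg)\quad\text{for every probability $\rho$ on $[0,1]^\N$.}
\end{equation}
\textbf{(M)} \textit{A medial limit $\m$ exists.}

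\medskip\noindent This holds under the continuum hypothesis (Mokobodzki, cf. Meyer \cite{ME}) and under Martin's axiom (Normann \cite{NO}). Its negation is consistent with ZFC (Larson \cite{LA}).

Let $Z_n$ be random variables with $|Z_n|\leq\Gamma$, where $\Gamma\geq1$ is integrable. Then $\m(Z_n)$ is measurable for the completion of $\sigma(Z_n,n\geq1)$, and
\begin{equation}\label{swap}
\E[\m(Z_n)]=\m(\E[Z_n]).
\end{equation}
Indeed, one applies (\ref{bary}) to the law of $((1+Z_n/\Gamma)/2)_n$ under the probability with density $\Gamma/\E[\Gamma]$. For $a\in[0,\infty]^\N$, we set $\m(a_n):=\sup_k\m(a_n\wedge k)$.

The second tool is the optional decomposition theorem, in the form given by Stricker and Yan \cite{SY} and Karatzas and Kardaras \cite{KK}. A \emph{deflator} of a continuous semimartingale $R$ is a strictly positive local martingale $Y$, with $Y_0=1$, such that $YR$ is a local martingale.

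\begin{lemma}\label{odt}
Under the usual conditions, suppose that $R$ has a deflator. Let $V$ be c\`adl\`ag, adapted and bounded below, and suppose that $YV$ is a local supermartingale for every deflator $Y$. Then $V=V_0+\int\zeta\,dR-C$, where $\zeta$ is predictable and $R$-integrable, and $C$ is adapted, non-decreasing and null at $0$.
\end{lemma}

\subsection{Formulation of the problem}
As in \cite{L}, a strategy is admissible when it is admissible in each model: $\cA(x):=\bigcap_{\P\in\cP}\cA^\P(x)$. Thus $H$ is a single function on $[0,T]\times\Omega$, although its wealth is defined under each $\P$ separately. We set
$$u(x):=\sup_{H\in\cA(x)}\inf_{\P\in\cP}\big\{\E^\P[U(X_T^{x,H})]+\alpha(\P)\big\},\qquad u^j_\P(x):=\sup_{H\in\cA^\P_j(x)}\E^\P[U(X^{j,x,H}_T)].$$
Since $f_j\leq f_\infty$, we have $u_\P\leq u^j_\P\leq u^0_\P<\infty$. From now on $x>0$ is fixed.

\begin{definition}\label{super}
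For $0\leq j\leq\infty$, the set $\cX_j$ of supersolutions consists of the maps $X:[0,T]\times\Omega\to[0,\infty]$ which, under each $\P\in\cP$, are $\F^\P$-adapted, a.s. finite and c\`adl\`ag, and of the form
\begin{equation}\label{dec}
X_t=x+\int_0^t\zeta^\P_s\,dR^\P_s-\int_0^tf_j(\zeta^\P_s)ds-K^\P_t,\quad0\leq t\leq T,\quad\P\text{-a.s.}
\end{equation}
Here $\zeta^\P$ is predictable, $\int_0^T(|\zeta^\P_t|^2+f_j(\zeta^\P_t))dt<\infty$, and $K^\P$ is non-decreasing with $K^\P_0\geq0$.
\end{definition}
\noindent The sets $\cX_j$ are convex, they decrease with $j$, and they contain the constant $x$. The process $\zeta^\P$ is determined by $d[X,R^\P]=\zeta^\P dt$, so it does not depend on $j$.

\section{Representation and stability of supersolutions}
\noindent Throughout this section (A1) and (A3) are in force.

\subsection{Representation}
We first check that a supersolution is dominated by the wealth of a strategy which does not depend on the model.

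\begin{lemma}\label{agg}
For each $X\in\cX_j$ there is $H\in\bigcap_{\P\in\cP}\cA_j^\P(x)$ such that $X^{j,x,H}\geq X$, $\P$-a.s., for all $\P\in\cP$.
\end{lemma}
\noindent\textbf{Proof:} By Karandikar \cite{KAR}, the integral of the left limits of a c\`adl\`ag adapted process against a semimartingale is the a.s. uniform limit of Riemann sums, along partitions that are defined from the paths alone. Integration by parts then gives one process $\Lambda$ which is indistinguishable from $[X,S]$ under each $\P\in\cP$. By (\ref{dec}), $\Lambda=\int\ha^{1/2}\zeta^\P dt$, $\P$-a.s. Define
$$H_t:=\ha_t^{-1}\limsup_nn\big(\Lambda_t-\Lambda_{(t-1/n)^+}\big),$$
with $H_t:=0$ if some component of the upper limit is infinite. For each $\P$, this process is $\F^\P$-predictable and $\ha^{1/2}H=\zeta^\P$, $dt\otimes\P$-a.e. Hence $X^{j,x,H}=X+K^\P\geq X\geq0$.\hfill$\square$

\medskip\noindent Next we describe (\ref{dec}) by supermartingale inequalities, in the spirit of F\"ollmer and Kramkov \cite{FK}. Fix $\P\in\cP$ and a finite $j$, and drop the superscript $\P$. A \emph{test pair} $(\theta,Y)$ consists of a bounded predictable process $\theta$ such that $f_j^*(\theta)$ is bounded, and a deflator $Y$ of $R^\theta:=R-\int\theta\,dt$. For every such $\theta$, the stochastic exponential of $-\int(\lambda-\theta)dW$ is a deflator. We put
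$$I_t:=\int_0^tY_sf_j^*(\theta_s)ds.$$
This process is nonnegative and non-decreasing, and $I_T$ is integrable because $\E[Y_s]\leq1$.

\begin{lemma}\label{char}
Let $X\geq0$ be c\`adl\`ag and adapted, with $X_0\leq x$. Then $X$ is of the form (\ref{dec}) under $\P$ if and only if $YX-I$ is a supermartingale for every test pair.
\end{lemma}
\noindent\textbf{Proof:} If (\ref{dec}) holds, then
$$X=x+\int\zeta\,dR^\theta+\int f_j^*(\theta)dt-K',\qquad K':=K+\int\big(f_j(\zeta)+f_j^*(\theta)-\zeta\cdot\theta\big)dt,$$
and $K'$ is non-decreasing by Young's inequality. By the product rule, $YX-I+\int_{(0,\cdot]}Y\,dK'$ is a local martingale. It is bounded below by $-I_T$, so it is a supermartingale. Therefore so is $YX-I$.

Conversely, Lemma \ref{odt} with $\theta=0$ gives $X=X_0+\int\zeta\,dR-C$, and $\int_0^T|\zeta|^2dt<\infty$. For a general $\theta$, put $V:=X-\int f_j^*(\theta)dt$. It is bounded below, and $YV$ differs from $YX-I$ by a local martingale. So Lemma \ref{odt} applies to $V$ and $R^\theta$. The resulting integrand is again $\zeta$, since $[V,R^\theta]=[X,R]$. Comparing the two decompositions, we find that
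$$C-\int\big(\zeta\cdot\theta-f_j^*(\theta)\big)dt\quad\text{is non-decreasing.}$$
Choose a predictable selection $\vartheta_t\in\partial f_j(t,\zeta_t)$ (cf. \cite[Theorems 14.56 and 14.6]{RW}). Then $|\vartheta|\leq j$ and $f_j^*(\vartheta)=\zeta\cdot\vartheta-f_j(\zeta)\leq j|\zeta|$, so we may take $\theta=\vartheta\mathbf 1_{\{|\zeta|\leq k\}}$. Thus $C-\int\mathbf 1_{\{|\zeta|\leq k\}}f_j(\zeta)dt$ is non-decreasing. Letting $k\to\infty$ yields (\ref{dec}), with $K=x-X_0+C-\int f_j(\zeta)dt$.\hfill$\square$

\subsection{Stability}
In the next statement the limit is defined path by path, and each of its properties is checked under one fixed measure.

\begin{proposition}\label{stab}
Assume also (A4), (A5) and (M). Let $(j_n)$ be a non-decreasing sequence of positive integers with limit $j\leq\infty$, and let $X^n\in\cX_{j_n}$. Then there is $X\in\cX_j$ such that
\begin{equation}\label{usc}
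\E^\P[U(X_T)]\geq\liminf_n\E^\P[U(X^n_T)]\quad\text{for all }\P\in\cP.
\end{equation}
\end{proposition}
\noindent\textbf{Proof:} Let $D:=([0,T]\cap\Q)\cup\{T\}$, and define
$$\tilde X_q:=\m(X^n_q),\ q\in D;\qquad X_t:=\limsup_{q\in D,\ q>t,\ q\to t}\tilde X_q,\ t<T;\qquad X_T:=\tilde X_T.$$
Fix $\P\in\cP$. Both $\tilde X$ and $X$ are $\F^\P$-adapted.

\medskip\noindent\textbf{Step 1: Lipschitz generators.} Fix a finite $i\leq j$ and a test pair for $f_i$. We have $X^n\in\cX_i$ for large $n$, and $\m$ ignores finitely many terms. By Lemma \ref{char}, $(YX^n-I)\wedge k$ is a supermartingale, with values in $[-I_T,k]$. By (\ref{swap}) and the positivity of $\m$,
$$\m\big((Y_qX_q^n-I_q)\wedge k\big)=Y_q\,\m\Big(X^n_q\wedge\frac{k+I_q}{Y_q}\Big)-I_q,\qquad q\in D,$$
is a supermartingale too, and its initial value is at most $x$. As $k\to\infty$ it increases to $Y_q\tilde X_q-I_q$, which is therefore a supermartingale on $D$.

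By the regularization theorem for supermartingales, $X$ is a.s. finite and c\`adl\`ag, $X_0\leq\tilde X_0\leq x$, and $YX-I$ is a supermartingale on $[0,T]$. Lemma \ref{char} now shows that (\ref{dec}) holds with $f_i$.

\medskip\noindent\textbf{Step 2: monotone limit.} Suppose that $j=\infty$. The integrand $\zeta^\P$ of Step 1 does not depend on $i$. For every $i$, the process
$$x-X+\int\zeta^\P dR^\P-\int f_i(\zeta^\P)dt$$
is nonnegative and non-decreasing. By monotone convergence, $\int_0^Tf_\infty(\zeta^\P)dt<\infty$, and the same two properties hold with $f_\infty$. As $\P$ is arbitrary, $X\in\cX_j$ in all cases.

\medskip\noindent\textbf{Step 3: the utility.} Let $0<\varepsilon\leq1\leq k$. Bounding the concave function $U$ by a tangent line, we get
$$U(\varepsilon+X_T)\geq U\big(\varepsilon+\m(X^n_T\wedge k)\big)\geq\m\big(U(\varepsilon+X^n_T\wedge k)\big).$$
The last sequence is uniformly bounded by (A4). With $c:=\sup_\omega|U(\omega,1)|$, we also have
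$$U(\varepsilon+X^n_T\wedge k)\geq U(X_T^n)-\mathbf 1_{\{X^n_T>k\}}\big(U^+(1+X^n_T)+c\big).$$
By Lemma \ref{agg} and (A5) at $x+1$, the variables $U^+(1+X^n_T)$ are uniformly integrable. Moreover $\sup_n\P(X_T^n>k)\to0$, because $\E^\P[Y_TX^n_T]\leq x$ for a deflator $Y$ of $R^\P$. Using (\ref{swap}) and letting $k\to\infty$, we obtain
$$\E^\P[U(\varepsilon+X_T)]\geq\liminf_n\E^\P[U(X^n_T)].$$
Finally, $U^+(1+X_T)$ is integrable, and (\ref{usc}) follows by monotone convergence as $\varepsilon\downarrow0$.\hfill$\square$

\section{Existence of optimal strategies}
\subsection{Approximation under a fixed measure}
Let $\cE$ be the countable set of processes $\sum_{i<l}h_i\mathbf 1_{(q_i,q_{i+1}]}$ with $q_0<\dots<q_l$ in $D$, where each component of $h_i$ is a polynomial, with rational coefficients, in the arctangents of the coordinates of $\omega$ at finitely many times of $D\cap[0,q_i]$.

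These bounded processes form an algebra over the rationals, which generates the predictable $\sigma$-field on $(0,T]\times\Omega$. Hence $\cE$ is dense in $L^2$ of the finite measure $\tr\ha_t\,dt\,d\P/(1+\int_0^T\tr\ha_s\,ds)$. After a truncation, it follows that for each $\F^\P$-predictable $H$ with $\int_0^T|\ha^{1/2}H|^2dt<\infty$, there are $H^i\in\cE$ such that
\begin{equation}\label{dense}
\int_0^T|\ha_t^{1/2}(H^i_t-H_t)|^2dt\to0\quad\text{in $\P$-probability.}
\end{equation}

Fix a finite $j$. For $H\in\cE$, the process $X^{j,x,H}$ is defined pathwise, and is continuous, on the Borel set $\{\int_0^T\tr\ha_t\,dt<\infty\}$. This set has full measure under each $\P\in\cP$, and we give the process the value $x$ outside it. For an integer $k$ with $1/k<x<k$, let $X^{(H,k)}$ be this process stopped when it first reaches $1/k$ or $k$. Since $f_j(0)=0$, it belongs to $\cX_j$.

We denote by $\cD_j\subset\cX_j$ the countable set of rational convex combinations of the $X^{(H,k)}$. For $X\in\cD_j$, the function $U(X_T)$ is bounded and Borel.

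\begin{lemma}\label{approx}
Under (A1) and (A3)--(A5), for each $\P\in\cP$ and finite $j$,
$$u^j_\P(x)\leq\sup_{X\in\cD_j}\E^\P[U(X_T)].$$
\end{lemma}
\noindent\textbf{Proof:} Let $H\in\cA_j^\P(x)$ have wealth $X$, with $\E^\P[U(X_T)]>-\infty$. By the convexity of $f_j$, the wealth $X^\varepsilon$ of $(1-\varepsilon)H$ satisfies $X^\varepsilon\geq(1-\varepsilon)X+\varepsilon x$. Thus
$$\E^\P[U(X^\varepsilon_T)]\geq(1-\varepsilon)\E^\P[U(X_T)]+\varepsilon\E^\P[U(x)].$$
Now stop $X^\varepsilon$ when it reaches a level $l$, and let $l\to\infty$. Fatou's lemma applies, since $U$ is bounded below on $[\varepsilon x,\infty)$. So it is enough to treat strategies $H$ whose wealth $X$ takes its values in $[2/k,k/2]$ for some $k$.

Take $H^i$ as in (\ref{dense}). By (A1) and the Lipschitz property of $f_j$, we have $X^{j,x,H^i}\to X$ uniformly in probability. Therefore $X^{(H^i,k)}_T\to X_T$ in probability, and we conclude by bounded convergence.\hfill$\square$

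\subsection{The min-max theorem}
\begin{theorem}\label{main}
Let (A1)--(A5) and (M) hold. For each $x>0$, there is $H^*\in\cA(x)$ such that
\begin{equation}\label{mm}
\inf_{\P\in\cP}\big\{\E^\P[U(X^{x,H^*}_T)]+\alpha(\P)\big\}=u(x)=\inf_{\P\in\cP}\big\{u_\P(x)+\alpha(\P)\big\}.
\end{equation}
\end{theorem}
\noindent\textbf{Proof:} Denote the right-hand side of (\ref{mm}) by $\bar u$, and put $\Phi(X,\P):=\E^\P[U(X_T)]+\alpha(\P)$. Since $\cA(x)\subset\cA^\P(x)$ for each $\P$, we have $u(x)\leq\bar u$. So it suffices to find one strategy that guarantees $\bar u$. In Steps 1 to 4, the integer $j\geq1$ is fixed.

\medskip\noindent\textbf{Step 1: parametrization.} The image of $\cP$ under the Borel map $\P\mapsto(\P,(\Phi(X,\P))_{X\in\cD_j})$ is a nonempty analytic subset of a Polish space. It is therefore a continuous image of $\Sigma:=\N^\N$ (cf. Kechris \cite[Section 14]{KE}). This provides a continuous surjection $\sigma\mapsto\P_\sigma$ from $\Sigma$ onto $\cP$, such that
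$$\varphi_X(\sigma):=\Phi(X,\P_\sigma)\quad\text{is continuous on $\Sigma$ for each }X\in\cD_j.$$

\noindent\textbf{Step 2: continuity along increasing unions.} For nonempty $A\subset\Sigma$, define the real number
$$w(A):=\sup_{X\in\cX_j}\inf_{\sigma\in A}\Phi(X,\P_\sigma).$$
Suppose that $A_n\uparrow A$, so that $w(A_n)$ is non-increasing and at least $w(A)$. Choose $X^n\in\cX_j$ with $\Phi(X^n,\P_\sigma)\geq w(A_n)-1/n$ on $A_n$, and let $X\in\cX_j$ be given by Proposition \ref{stab}. Each $\sigma\in A$ lies in $A_n$ for large $n$, so that $\Phi(X,\P_\sigma)\geq\lim_nw(A_n)$. Hence
\begin{equation}\label{cont}
w(A_n)\downarrow w(A).
\end{equation}

\noindent\textbf{Step 3: reduction to a compact set.} Fix $\ell>w(\Sigma)$. By (\ref{cont}), we can choose integers $n_1,n_2,\dots$, one after the other, such that
$$w(\Sigma_k)<\ell\ \text{ for all }k,\qquad\Sigma_k:=\{\sigma:\sigma_1\leq n_1,\dots,\sigma_k\leq n_k\}.$$
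The set $\Sigma_\infty:=\bigcap_k\Sigma_k$ is compact. Let $X\in\cD_j$. For each $k$ there is $\sigma^k\in\Sigma_k$ with $\varphi_X(\sigma^k)<\ell$. Each coordinate of $\sigma^k$ is bounded in $k$, so a subsequence converges, and its limit lies in $\Sigma_\infty$. By the continuity of $\varphi_X$,
\begin{equation}\label{cpt}
\min_{\Sigma_\infty}\varphi_X\leq\ell\quad\text{for all }X\in\cD_j.
\end{equation}

\noindent\textbf{Step 4: an unfavorable mixture.} For rational convex weights $p_i$, the concavity of $U$ gives $\sum p_i\varphi_{X^i}\leq\varphi_{\sum p_iX^i}$. By (\ref{cpt}) and continuity in the weights, the convex hull of $\{\varphi_X:X\in\cD_j\}$ in $C(\Sigma_\infty)$ does not meet the open convex set $\{\psi:\min\psi>\ell\}$.

The Hahn--Banach theorem yields a nonzero measure $\mu$ that separates these two sets. It is bounded below on the second one, hence nonnegative, and we normalize it to be a probability. Then $\int\varphi_X\,d\mu\leq\ell$ for all $X\in\cD_j$. By (A2), the mixture $\bar\P:=\int\P_\sigma\,\mu(d\sigma)$ belongs to $\cP$, and $\Phi(X,\bar\P)\leq\ell$ for all $X\in\cD_j$. Applying Lemma \ref{approx} under $\bar\P$, we get
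$$\bar u\leq u_{\bar\P}(x)+\alpha(\bar\P)\leq u^j_{\bar\P}(x)+\alpha(\bar\P)\leq\ell.$$
As $\ell>w(\Sigma)$ is arbitrary, $w(\Sigma)\geq\bar u$.

\medskip\noindent\textbf{Step 5: removing the regularization.} We have shown that for each $j$ there is $X^j\in\cX_j$ with $\Phi(X^j,\P)\geq\bar u-1/j$ for all $\P\in\cP$. Proposition \ref{stab} gives $X\in\cX_\infty$ with $\Phi(X,\P)\geq\bar u$ for all $\P\in\cP$. By Lemma \ref{agg}, some $H^*\in\cA(x)$ has a wealth that dominates $X$ in every model. This strategy guarantees $\bar u$.\hfill$\square$

\begin{remark}\rm
Let $v_\P(y):=\sup_{x>0}(u_\P(x)-xy)$ be the conjugate of the concave function $u_\P$. In the frictionless setting of \cite{KS1} this is the dual value function. Exchanging two infima in (\ref{mm}) gives the robust duality relation
$$u(x)=\inf_{y\geq0}\big(v(y)+xy\big),\qquad v(y):=\inf_{\P\in\cP}\big(v_\P(y)+\alpha(\P)\big),$$
with no bipolar hypothesis.
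\end{remark}

\section{Applications and remarks on the assumptions}
\subsection{Superhedging without time consistency}
For a Borel claim $\xi\geq0$, let $\pi_\P(\xi)$ be the infimum of those $x>0$ for which some $H\in\cA^\P(x)$ satisfies $X_T^{x,H}\geq\xi$, $\P$-a.s. Define $\pi(\xi)$ in the same way, with $H\in\cA(x)$ and with the inequality required under every $\P\in\cP$.

\begin{theorem}\label{hedge}
Under (A1)--(A3) and (M), we have $\pi(\xi)=\sup_{\P\in\cP}\pi_\P(\xi)$. If this number lies in $(0,\infty)$, the infimum that defines $\pi(\xi)$ is attained.
\end{theorem}
\noindent\textbf{Proof:} Clearly $\pi(\xi)\geq\sup_\P\pi_\P(\xi)$. Let $x\in(0,\infty)$ satisfy $x\geq\sup_\P\pi_\P(\xi)$. Take $\alpha=0$ and $U(\omega,y):=\min\{1,y/\xi(\omega)\}$, with $U:=1$ where $\xi=0$. Then (A4) and (A5) hold.

Given $\P\in\cP$ and $x'>x$, some $H\in\cA^\P(x')$ superhedges $\xi$. By convexity, $(x/x')H$ belongs to $\cA^\P(x)$ and superhedges $(x/x')\xi$. Thus $u_\P(x)=1$. The strategy of Theorem \ref{main} then has expected utility $1$ under every $\P\in\cP$, which means that $X_T^{x,H^*}\geq\xi$, $\P$-a.s.\hfill$\square$

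\begin{remark}\rm
In the language of 2BSDEs, $\pi(\xi)$ is the least initial value of a nonnegative quasi-sure supersolution with data $(\xi,F)$. Theorem \ref{hedge} is the counterpart, at time $0$, of the representation theorems in \cite{STZ1,STZ2,L}; for general convex generators compare Drapeau et al. \cite{DHK}. It needs neither a consistent class nor continuity in $\omega$. We claim no minimum condition at intermediate times.
\end{remark}

\subsection{Examples of classes}
The conditions on $\cP$ in (A2) hold for every weakly closed convex set. They also hold for every set defined by countably many constraints $\E^\P[g_i]\leq c_i$, with $g_i$ Borel and bounded below, and they are preserved under countable intersections.

For instance, let $\cP_L$ be the class of all laws that satisfy (A1) with $|\lambda^\P|\leq L$. Put $\tau_k:=T\wedge\inf\{t:|S_t-S_0|+\int_0^t\tr\ha_s\,ds\geq k\}$. Then $\P\in\cP_L$ if and only if $\P(\langle S\rangle=\int\ha\,dt)=1$ and
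$$\E^\P\bigg[\int_0^{\tau_k}H_t\,dS_t-L\int_0^{\tau_k}|\ha_t^{1/2}H_t|\,dt\bigg]\leq0\quad\text{for all }H\in\cE,\ k\geq1.$$
Indeed, these inequalities make $S^{\tau_k}$ a quasimartingale, and they then bound its drift. So $\cP_L$ is of the type just described.

On $\cP_L$, condition (A5) holds as soon as $U^+(y)\leq C(1+y^p)$ for some $p<1$. To see this, take $p<r<1$ and let $Y$ be the stochastic exponential of $-\int\lambda^\P dW^\P$. H\"older's inequality gives
$$\E^\P[(X_T^{0,x,H})^r]\leq x^r\,\E^\P\big[Y_T^{-r/(1-r)}\big]^{1-r}<\infty.$$
Hence Theorem \ref{main} applies to such utilities on any nonempty subclass of $\cP_L$ obtained by imposing:
\begin{itemize}
\item a Borel constraint on the paths, such as the bound $\int_0^T\tr(\ha_t^{-1})dt\leq c$ from the end of \cite{L};
\item prescribed marginal laws, or countably many moment constraints as above;
\item a bound on the Wasserstein distance or the relative entropy to a reference law.
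\end{itemize}

\begin{remark}\rm
Some convexity of $\cP$ is needed for (\ref{mm}). Let $U=\log$, $F=0$ and $x=1$, and let $\cP$ consist of the two Brownian laws started at $0$ with drifts $\pm1$. Each $u_\P(1)$ equals $T/2$. But $u(1)$ is at most the value under their equal mixture, which is $\frac12\E\int_0^T\tanh^2(S_t)dt<T/2$.
\end{remark}

\subsection{Necessity of medial limits}
\begin{theorem}\label{converse}
Let $d=d'=T=1$, $F=0$, $\alpha=0$ and $U(y)=\min\{y,2\}$. There is a weakly compact convex class $\cP$ satisfying (A1) with the following property, provable in ZFC: if the supremum that defines $u(1)$ is attained, then (M) holds. Consequently, the assertion that (A1)--(A5) imply the conclusion of Theorem \ref{main} is equivalent to (M).
\end{theorem}
\noindent\textbf{Proof:} The idea is that $S_0$ reveals a binary sequence, on which the investor may bet. The class is chosen so that an optimal bet is a medial limit of that sequence.

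\medskip\noindent\textbf{Step 1: the class.} Identify $\mathcal C:=\{0,1\}^\N$ with the Cantor set in $[0,1]$. Write $s_N$ for the $N$th digit of $s\in\mathcal C$, and $b(\mu):=(\int s_N\,\mu(ds))_{N\geq1}$ for the barycenter of a probability $\mu$ on $\mathcal C$. Let $t^n\in\mathcal C$ consist of $n$ zeros followed by ones.

For $s\in\mathcal C\cup\{2\}$, let $\Q^s$ be the law of Brownian motion started at $s$. Put $\Q^\rho:=\int\Q^s\rho(ds)$ and $\eta:=\mathrm{sgn}(S_1-S_0)$. For measures $\mu^\pm$ on $\mathcal C\cup\{2\}$ whose masses add up to one, set
$$\P[\mu^+,\mu^-]:=(1+\eta/2)\,\Q^{\mu^+}+(1-\eta/2)\,\Q^{\mu^-}.$$
This probability is equivalent to $\Q^{\mu^++\mu^-}$, so it satisfies (A1) by Girsanov's theorem. For probabilities $\mu,\nu$ on $\mathcal C$ and $n\geq1$, define
$$\P_{\mu,\nu}:=\P\big[\tfrac14\mu+\tfrac12\delta_2,\ \tfrac14\nu\big],\qquad\P_n:=\P\big[\tfrac14\delta_{t^n}+\tfrac14\delta_2,\ \tfrac14\delta_0+\tfrac14\delta_2\big],$$
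and let
$$\cP:=\bigg\{\sum_{n\geq1}p_n\P_n+\Big(1-\sum_{n\geq1}p_n\Big)\P_{\mu,\nu}:\ 0\leq p_n\leq2^{-n},\ b(\mu)=b(\nu)\bigg\}.$$
This class is convex. It is compact, being a continuous image of a compact set of parameters. Hence (A1)--(A5) hold.

\medskip\noindent\textbf{Step 2: conditioning on $S_0$.} Let $H\in\cA(1)$, with terminal wealth $X$. For every probability $\rho$ on $\mathcal C\cup\{2\}$, the law $\Q^\rho$ is absolutely continuous with respect to an element of $\cP$. So $H$ is admissible under $\Q^\rho$, with the same wealth. In particular, we may define
$$e(s):=\E^{\Q^s}[U(X)],\qquad g(s):=\E^{\Q^s}[\eta\,U(X)].$$
The wealth is a nonnegative $\Q^s$-local martingale, so $|g|\leq e\leq1$.

Fix $\rho$. By (\ref{dense}), there are $H^i\in\cE$ such that $\int_0^1|H^i-H|^2dt\to0$ and $1+\int_0^1H^idS\to X$, both $\Q^\rho$-a.s. The first convergence then holds $\Q^s$-a.s. for $\rho$-a.e. $s$, and the integrals also converge $\Q^s$-a.s. For such $s$, the Borel function $1+\limsup_i\int_0^1H^idS$ is a version of the terminal wealth under $\Q^s$. Thus $e$ and $g$ are $\rho$-measurable for every $\rho$, and Fubini's theorem gives
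\begin{equation}\label{pay}
\E^{\P_{\mu,\nu}}[U(X)]\leq1+\tfrac14g(2)+\tfrac18\int g\,d(\mu-\nu),\qquad\E^{\P_n}[U(X)]\leq1+\tfrac18\big(g(t^n)-g(0)\big).
\end{equation}
Both are equalities when $e\equiv1$.

\medskip\noindent\textbf{Step 3: the value.} Put $\gamma_N(s):=2s_N-1$ on $\mathcal C$ and $\gamma_N(2):=1$. The claim $1+\gamma_N(S_0)\eta$ is replicated from the capital $1$ by $\gamma_N(S_0)$ times the usual hedge of the digital option $\eta$. This strategy is Borel, and its wealth stays in $[0,2]$. For it, $e\equiv1$ and $g=\gamma_N$.

By (\ref{pay}), its expected utility equals $5/4$ under $\P_{\mu,\nu}$ when $b(\mu)=b(\nu)$. It equals $5/4$ under $\P_n$ for $n<N$, and $1$ under $\P_n$ for $n\geq N$. So this strategy guarantees $\frac54-\frac14\sum_{n\geq N}2^{-n}$. Letting $N\to\infty$, we get $u(1)\geq5/4$.

\medskip\noindent\textbf{Step 4: an optimal strategy yields a medial limit.} Suppose that $H$ is optimal, so that its expected utility is at least $5/4$ throughout $\cP$. In (\ref{pay}), taking $\mu=\nu$ gives $g(2)=1$. Taking the pairs $(\mu,\nu)$ and $(\nu,\mu)$ then gives
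\begin{equation}\label{aff}
\int g\,d\mu=\int g\,d\nu\quad\text{whenever }b(\mu)=b(\nu).
\end{equation}
Taking the model $2^{-n}\P_n+(1-2^{-n})\P_{\mu,\mu}$ gives $g(t^n)-g(0)\geq2$, that is, $g(t^n)=1$ and $g(0)=-1$.

For $a\in[0,1]^\N$, let $\beta_a$ be the product of the Bernoulli laws with means $a_N$, and define
$$\m(a):=\int\frac{1+g}2\,d\beta_a\in[0,1].$$
This function is universally measurable (cf. Bertsekas and Shreve \cite[Proposition 7.46]{BS}). For a probability $\rho$ on $[0,1]^\N$ with mean $\bar a$, the measures $\int\beta_a\,\rho(da)$ and $\beta_{\bar a}$ have the same barycenter. So (\ref{aff}) implies (\ref{bary}).

In particular, $\m$ is affine and nonnegative with $\m(0)=0$, and it extends to a positive linear functional on $\ell^\infty$. From $1=\m(t^n)\leq\m(\mathbf 1)\leq1$, we see that $\m(\mathbf 1)=1$ and that $\m$ vanishes on finitely supported sequences. Hence $\liminf\leq\m\leq\limsup$, and $\m$ is a medial limit.\hfill$\square$

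\begin{remark}\rm
Theorem \ref{converse} concerns attainment in the generality of Theorem \ref{main}. We do not know whether (M) is needed for the min-max identity alone, for strictly concave utilities, or for time consistent classes. We have not treated prices with jumps or wealth that is unbounded below. Nor do our results contain those of \cite{MPZ,L}, which give explicit strategies and allow non-convex constraints.
\end{remark}

\end{document}
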